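\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\tM}{\widetilde M}
\newcommand{\tY}{\widetilde Y}
\newcommand{\db}{\bar\partial}
\newcommand{\dg}{\dim_\Gamma}

\title[Bergman completeness for covering manifolds]{Bergman completeness for covering manifolds and a conjecture of Griffiths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bergman metric, Galois covering, monodromy at infinity, von Neumann dimension, bounded domain}

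\begin{document}

\begin{abstract}
Consider a Galois covering of a Zariski open set in a compact complex manifold, and suppose that the covering has a Bergman metric. We prove that this metric is complete if and only if the monodromy at infinity is infinite, and that the quotient always has finite volume. No curvature or convexity hypothesis is needed. Griffiths conjectured that completeness and finite volume hold whenever the covering is a bounded domain homeomorphic to a cell and the quotient is quasi-projective. We prove this in dimension two. In higher dimensions we prove the assertion on the volume, and show that completeness can fail only through a divisor which is contracted by the coordinate functions.
\end{abstract}

\maketitle
\tableofcontents

The subject of this paper is the following question. Let $\tM$ be a connected complex manifold of dimension $n$ which has a Bergman metric, for instance a bounded domain in $\C^n$. Let $p:\tM\to M$ be an unramified Galois covering with group $\Gamma$, and suppose that $M$ is Zariski open in a compact complex space. By Hironaka's theorem we may write $M=X\smallsetminus B$, where $X$ is a compact complex manifold and $B$ is a divisor with simple normal crossings.

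\begin{problem}
Decide when the Bergman metric of $\tM$ is complete, and when it gives $M$ a finite volume.
\end{problem}

The problem goes back to Griffiths \cite{Gri}. He proved that every point of an algebraic manifold has a Zariski neighbourhood whose universal covering is a bounded domain homeomorphic to a cell. He conjectured that, for any such domain with a quasi-projective quotient, the Bergman metric is complete and the quotient has finite volume (\cite[p.~50]{Gri}; we follow the formulation in \cite[\S5]{TCM}). Todor, Chiose and Marinescu \cite{TCM} considered the question without the topological hypothesis. From their $L^2$ Riemann--Roch inequalities they deduced that the volume is finite when $M$ can be compactified by finitely many points.

As to completeness, Bremermann \cite{Br} showed that a Bergman complete domain is a domain of holomorphy. Kobayashi \cite{Ko} gave a sufficient condition for completeness. It has been verified for pseudoconvex domains with $C^1$ boundary \cite{Oh}, for hyperconvex domains \cite{BP,He}, and under hypotheses on the pluricomplex Green function \cite{CZ}. See also \cite[\S12]{LS} for coverings attached to period maps. These results construct holomorphic forms with the help of suitable plurisubharmonic functions. In our problem no such functions are given, and we use the group instead.

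Let $\Delta$ be the unit disc and $\Delta^*=\Delta\smallsetminus\{0\}$. We say that the covering has \emph{infinite monodromy at infinity} if there is no holomorphic map $h:\Delta\to X$ with $h^{-1}(B)=\{0\}$ whose restriction to $\Delta^*$ lifts to $\tM$. This condition is familiar from work on the Shafarevich conjecture for open varieties \cite{DYK,BBT}. It can be read off from the images in $\Gamma$ of small loops around the components of $B$. Our main result, Theorem \ref{main}, solves the Problem:

\smallskip
\emph{The Bergman volume of $M$ is always finite. The Bergman metric is complete if and only if the covering has infinite monodromy at infinity.}
\smallskip

The paper is arranged as follows. In \S1 we study $L^2$ holomorphic forms near $B$. When the monodromy is infinite it has continuous spectrum on $\ell^2\Gamma$. We cut a form by the spectral projections and obtain an increasing family of ideals in a local ring of $X$. Since this ring is Noetherian, the form concentrates near a countable part of the spectrum, and so it must spread over many sheets. In \S2 we deduce the main theorem. The assertion on the volume follows quickly from \cite{Bo,Po}; the substance is the criterion for completeness.

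In \S3 we show, by counting von Neumann dimensions, that $L^2$ holomorphic forms of top degree have non-zero periods. In \S4 we apply this to contractible bounded domains. We prove that a divisor with trivial monodromy must be contracted by the coordinate functions (Theorem \ref{contr}). An intersection argument excludes this on surfaces, and gives \emph{Griffiths' conjecture in dimension two} (Theorem \ref{two}). For $n\geqslant3$ we have not been able to exclude contracted divisors, so the completeness part of the conjecture remains open in that case. Finally, \S5 contains examples and a comparison with \cite{TCM}.

\section{$L^2$ holomorphic forms near the boundary}

Let $X$ be a compact connected complex manifold of dimension $n$, let $B$ be a divisor with simple normal crossings, and put $M=X\smallsetminus B$. Let $p:\tM\to M$ be a Galois covering with countable group $\Gamma$. In this section and in \S3 we allow $\tM$ to be disconnected.

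For an $(n,0)$-form $u$ we write $|u|^2=\imath^{n^2}u\wedge\bar u$. We denote by $\cH=\cH(\tM)$ the Hilbert space of holomorphic $n$-forms with $\|u\|^2=\int_{\tM}|u|^2<\infty$. The Bergman kernel is
\[
K=\sup\{|u|^2:\ u\in\cH,\ \|u\|\leqslant1\}.
\]
It is $\Gamma$-invariant, so we also view it on $M$.

Let $\cV$ be the flat Hilbert bundle on $M$ with fibres $\cV_x=\ell^2(p^{-1}(x))$. The Dirac functions form an orthonormal basis of each fibre. We call them the \emph{basis vectors}; parallel transport preserves them. The group $\Gamma$ acts on each fibre, commutes with parallel transport, and permutes the basis vectors simply transitively. A form $u\in\cH$ defines a holomorphic $\cV$-valued $n$-form $\hat u$ on $M$, with
\[
\|\hat u(x)\|^2=\sum_{p(\tilde x)=x}|u(\tilde x)|^2 .
\]

By a \emph{chart} we mean a coordinate polydisc $U\cong\Delta^n$ in $X$ such that $B\cap U=\{z_1\cdots z_k=0\}$. We put
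\[
U^*=U\smallsetminus B,\qquad y_i=-\log|z_i|\quad(i\leqslant k),\qquad
\kappa=\frac{dz_1\wedge\dots\wedge dz_n}{z_1\cdots z_k}.
\]
Let $V$ be the fibre of $\cV$ at a base point of $U^*$. A section of $\cV$ over $U^*$ is a multivalued function $F$ with values in $V$, which is changed into $T_iF$ when $z_i$ turns once around $0$. Here $T_1,\dots,T_k$ are commuting unitary operators which permute the basis vectors and commute with $\Gamma$. Set
\[
R=\{a\in\Z^k:\ T^a:=T_1^{a_1}\cdots T_k^{a_k}=\mathrm{Id}\}.
\]
Let $h$ be a disc in $U$ with $h^{-1}(B)=\{0\}$, and let $a_i$ be the order of vanishing of $z_i\circ h$ at $0$. Then $h|_{\Delta^*}$ lifts to $\tM$ exactly when $a\in R$. Every non-zero $a\in\N^k$ arises from such a disc, where $\N=\{0,1,\dots\}$. Thus the monodromy at infinity is infinite if and only if, in every chart,
\begin{equation}\label{inf}
R\cap\N^k=\{0\}.
\end{equation}

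Write $T_i=\exp(2\pi\imath\Theta_i)$, where $\Theta_i$ is self-adjoint and its spectral measure is carried by $(0,1]$. Put $z^\Theta=\exp(\sum\Theta_i\log z_i)$ and $y\cdot\Theta=\sum y_i\Theta_i$. For $v\in V$ we have
\begin{equation}\label{norm}
|z_1\cdots z_k|\,\|v\|\ \leqslant\ \|z^\Theta v\|=\|e^{-y\cdot\Theta}v\|\ \leqslant\ \|v\|.
\end{equation}
The first lemma says that $\hat u$ is a logarithmic form with values in Deligne's extension \cite{De} of $\cV$.

\begin{lemma}\label{ext}
For $u\in\cH$ we have $\hat u=z^\Theta G_u\,\kappa$ on $U^*$, where $G_u:U\to V$ is holomorphic. On each compact subset of $U$ we have $\|G_u\|\leqslant C\|u\|$, with $C$ independent of $u$, and hence $K\leqslant C^2|\kappa|^2$.
\end{lemma}

\begin{proof}
The function $G_u=z^{-\Theta}\hat u/\kappa$ is single-valued and holomorphic on $U^*$. By the first inequality in \eqref{norm}, its $L^2$ norm for the Lebesgue measure is at most $\|u\|$. Therefore it extends holomorphically to $U$. The mean value inequality gives the bound on $G_u$, and the second inequality in \eqref{norm} gives the bound on $K$.
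\end{proof}

\begin{lemma}\label{atom}
Assume \eqref{inf}. Let $\tau\in[0,\infty)^k$ be non-zero, and let $E$ be the spectral measure of $\tau\cdot\Theta$. Then the measure $\mu=\|E(\cdot)\delta\|^2$ is the same for all basis vectors $\delta$, and it has no atoms.
\end{lemma}

\begin{proof}
If $T^a$ fixes one basis vector it fixes all of them, since it commutes with $\Gamma$. So $\langle T^a\delta,\delta\rangle$ is $1$ for $a\in R$ and $0$ otherwise. These are the Fourier coefficients of the Haar measure of the annihilator of $R$ in $(\R/\Z)^k$. Let $R_\R$ be the real span of $R$. It follows that the joint spectral measure of $(\Theta_1,\dots,\Theta_k)$ at $\delta$ does not depend on $\delta$. It is a multiple of the Lebesgue measure on the intersection of $(0,1]^k$ with finitely many translates of $R_\R^\perp$.

The cone $R_\R\cap[0,\infty)^k$ is rational and polyhedral. If it were not $\{0\}$ it would contain a non-zero rational point, and a multiple of this point would violate \eqref{inf}. Hence $\tau\notin R_\R$. The function $\theta\mapsto\tau\cdot\theta$ is then non-constant on each translate of $R_\R^\perp$, so its level sets have measure zero.
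\end{proof}

For a holomorphic function $G:U\to V$, let $I(G)\subset\mathcal O_{U,0}$ be the ideal generated by the germs $\langle G,v\rangle$, $v\in V$.

\begin{lemma}\label{baire}
If $I(G)\subset I(G')$, then $\|G\|\leqslant C\|G'\|$ in a neighbourhood of $0$.
\end{lemma}

\begin{proof}
For $m\geqslant1$ let $V_m$ be the set of $v\in V$ such that $|\langle G(z),v\rangle|\leqslant m\|G'(z)\|$ whenever $|z|<1/m$. These sets are closed, convex and symmetric. By hypothesis they cover $V$. By Baire's theorem one of them contains a ball centred at $0$.
\end{proof}

We come to the main local statement. It says that near $B$ no single sheet carries a fixed proportion of $\|\hat u\|$.

\begin{proposition}\label{spread}
Assume $k\geqslant1$ and \eqref{inf}. Let $G:U\to V$ be holomorphic and put $F=z^\Theta G$. Then for every $\varepsilon>0$ there is a neighbourhood $W$ of $0$ such that
\[
|\langle F(z),\delta\rangle|\leqslant\varepsilon\|F(z)\|
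\]
for all $z\in W\cap U^*$ and all basis vectors $\delta$.
\end{proposition}

\begin{proof}
Suppose that the inequality fails along a sequence $z^{(j)}\to0$. Put $r_j=\sum_iy_i^{(j)}$, so that $r_j\to\infty$. After passing to a subsequence, $y^{(j)}/r_j$ tends to some $\tau\in[0,1]^k$ with $\sum\tau_i=1$. The operator $S=\tau\cdot\Theta$ has spectrum in $[0,1]$. It commutes with the $\Theta_i$, and
\begin{equation}\label{dir}
\|y^{(j)}\cdot\Theta-r_jS\|=o(r_j).
\end{equation}
Let $E$ be the spectral measure of $S$. Put $E_\lambda=E((-\infty,\lambda])$ and $I_\lambda=I(E_\lambda G)$. The ideals $I_\lambda$ increase with $\lambda$.

Let $J$ be the set of points near which $\lambda\mapsto I_\lambda$ is not constant. It is a closed subset of $[0,1]$. Since $\mathcal O_{U,0}$ is Noetherian, for every $\lambda$ the family $(I_\nu)_{\nu<\lambda}$ has a largest element. So $I_\nu$ is constant on some interval $(\lambda',\lambda)$. Each point of $J$ is therefore the right endpoint of a component of $\R\smallsetminus J$. Hence $J$ is countable.

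By Lemma \ref{atom}, $\mu(J)=0$. Choose a finite union $O$ of open intervals with $J\subset O$ and $\mu(O)<\varepsilon^2/4$. The set $[0,1]\smallsetminus O$ is a finite union of compact intervals $[a,b]$ which miss $J$. For each of them there is $a'<a$ with $I_{a'}=I_b$. By Lemma \ref{baire}, $\|E_bG\|\leqslant C\|E_{a'}G\|$ near $0$. Using \eqref{norm} and \eqref{dir} we find, at the point $z^{(j)}$,
\begin{align*}
\|E([a,b])F\|&\leqslant e^{-ar_j+o(r_j)}\|E_bG\|\\
&\leqslant Ce^{-ar_j+o(r_j)}\|E_{a'}G\|\leqslant Ce^{-(a-a')r_j+o(r_j)}\|F\|.
\end{align*}
Thus $\|E(\R\smallsetminus O)F\|\leqslant\frac\varepsilon2\|F\|$ at $z^{(j)}$ for large $j$. For every basis vector $\delta$ we then get
\[
|\langle F,\delta\rangle|\leqslant\|E(O)\delta\|\,\|F\|+\|E(\R\smallsetminus O)F\|\leqslant\varepsilon\|F\|.
\]
This contradicts the choice of the sequence.
\end{proof}

\section{Completeness and volume of the Bergman metric}

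In this section $\tM$ is connected and has a Bergman metric. This means that $K>0$ everywhere and that $\omega=\imath\partial\db\log K$ is positive definite.

For $x\in\tM$ let $e_x\in\cH$ be a unit vector orthogonal to the forms which vanish at $x$. Then
\begin{equation}\label{rep}
|\langle u,e_x\rangle|^2=\frac{|u(x)|^2}{K(x)},\qquad u\in\cH.
\end{equation}
Evaluation defines a holomorphic map from $\tM$ to the projective space of lines in $\cH^*$, and $\omega$ is the pull-back of the Fubini--Study form \cite{Ko}. For a line bundle $L$ on $X$ we write $\operatorname{vol}(L)=\limsup_{m}n!\,m^{-n}\dim H^0(X,L^m)$. This number is finite.

\begin{theorem}\label{main}
Let $M=X\smallsetminus B$ be the complement of a divisor with simple normal crossings in a compact complex manifold. Let $\tM\to M$ be a connected Galois covering which has a Bergman metric $\omega$. Then
\[
\int_M\Big(\frac{\omega}{2\pi}\Big)^n\leqslant\operatorname{vol}(K_X+B)<\infty .
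\]
Moreover, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The covering has infinite monodromy at infinity.
\item[(ii)] For every $u\in\cH$, the function $|u|^2/K$ tends to zero at infinity on $\tM$.
\item[(iii)] The metric $\omega$ is complete.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{ext}, the plurisubharmonic functions $\log(K/|\kappa|^2)$ are locally bounded above near $B$, so they extend across $B$. They define a singular metric on $K_X+B$. Its curvature is a positive current $T\in c_1(K_X+B)$ which equals $\omega/2\pi$ on $M$. For any positive current $T\in c_1(L)$, the absolutely continuous part satisfies $\int_XT_{ac}^n\leqslant\operatorname{vol}(L)$. This is due to Boucksom \cite{Bo} for K\"ahler $X$ and to Popovici \cite{Po} in general. The bound on the volume follows.

\smallskip
(i)$\Rightarrow$(ii). Since $|u|^2/K\leqslant\|u\|^2$, the forms satisfying (ii) make up a closed subspace of $\cH$. The vectors $e_a$, $a\in\tM$, span a dense subspace. So we may take $u=e_a$. For $x\in\tM$, formula \eqref{rep} and the invariance under $\Gamma$ give
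\[
\frac{\|\hat u(p(x))\|^2}{K(x)}=\sum_{\gamma\in\Gamma}|\langle e_a,e_{\gamma x}\rangle|^2
=\sum_{\gamma\in\Gamma}|\langle e_x,e_{\gamma^{-1}a}\rangle|^2=\frac{\|\hat e_x(p(a))\|^2}{K(a)}.
\]
By the mean value inequality near $p(a)$, the last term is bounded independently of $x$. Hence
\begin{equation}\label{bessel}
\|\hat u\|^2\leqslant CK\qquad\text{on }M.
\end{equation}

Let $(x_j)$ be a sequence which leaves every compact subset of $\tM$. It is enough to show that $|u(x_j)|^2/K(x_j)\to0$ along a subsequence. So we may assume that $p(x_j)$ converges to a point $x\in X$.

Suppose that $x\in M$, and trivialize $\cV$ near $x$. The vectors $\hat u(p(x_j))$ converge in norm, while the basis vectors attached to the points $x_j$ tend weakly to zero. This gives the assertion.

Suppose that $x\in B$, and take a chart centred at $x$. The number $u(x_j)/\kappa$ is a coordinate of the vector $z^\Theta G_u$ at $p(x_j)$. Given $\varepsilon>0$, Proposition \ref{spread} and \eqref{bessel} show that for large $j$
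\[
|u(x_j)|^2\leqslant\varepsilon^2\|\hat u(p(x_j))\|^2\leqslant C\varepsilon^2K(x_j).
\]

\smallskip
(ii)$\Rightarrow$(iii). This is Kobayashi's criterion \cite{Ko}; we recall the argument. A Cauchy sequence $(x_j)$ is also Cauchy for the Fubini--Study distance. So there is an $l$ with $|\langle e_{x_l},e_{x_j}\rangle|\geqslant1/2$ for all $j\geqslant l$. By \eqref{rep} and (ii), applied to $u=e_{x_l}$, the sequence stays in a compact set. Hence it converges.

\smallskip
(iii)$\Rightarrow$(i). Suppose that $h:\Delta\to X$ satisfies $h^{-1}(B)=\{0\}$ and has a lift $\tilde h:\Delta^*\to\tM$. We may assume that $h(\Delta)$ is relatively compact in a chart. The functionals $u\mapsto(u/\kappa)(\tilde h(\zeta))$ define a holomorphic map $\Delta^*\to\cH^*\smallsetminus\{0\}$. By Lemma \ref{ext} this map is bounded, so it extends to $\Delta$. After division by a power of $\zeta$ it does not vanish at $0$. Therefore $\tilde h^*\omega$ extends smoothly across $0$. The curve $\tilde h((0,\frac12])$ then has finite length and leaves every compact set, so $\omega$ is not complete.
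\end{proof}

For domains we obtain the following. Its last assertion extends the theorem of Siegel \cite{Si1} that a bounded domain with a compact quotient is a domain of holomorphy.

\begin{corollary}\label{dom}
Let a bounded domain $D\subset\C^n$ be a Galois covering of $M=X\smallsetminus B$. Then $M$ has finite Bergman volume. The Bergman metric is incomplete if and only if there is a holomorphic map $g:\Delta\to\C^n$ such that $g(\Delta^*)\subset D$, $g(0)\in\partial D$, and $p\circ g$ extends to a holomorphic map $\Delta\to X$. If there is no such map, the Bergman kernel function tends to infinity at $\partial D$, and $D$ is a domain of holomorphy.
\end{corollary}

\begin{proof}
Let $h:\Delta\to X$ be holomorphic with $h(\Delta^*)\subset M$, and let $g:\Delta^*\to D$ be a lift. Being bounded, $g$ extends across $0$. We have $g(0)\in D$ if and only if $h(0)\in M$. So the first two assertions restate Theorem \ref{main}. For the last one, apply (ii) to $u=dz_1\wedge\dots\wedge dz_n$. It shows that the logarithm of the kernel function is a plurisubharmonic exhaustion of $D$.
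\end{proof}

Holomorphic maps do not in general decrease the Bergman metric. Nevertheless, the theorem shows that completeness passes to algebraic submanifolds and to larger coverings. We shall use the following standard consequence of the $L^2$ estimates \cite[Lemma 1.2]{BD}.

\begin{lemma}\label{bd}
Let a connected complete K\"ahler manifold carry a bounded plurisubharmonic function $\varphi$. If $\varphi$ is strictly plurisubharmonic at some point, there is a non-zero $L^2$ holomorphic form of top degree. If $\varphi$ is strictly plurisubharmonic everywhere, the manifold has a Bergman metric.
\end{lemma}

\begin{corollary}
Suppose that $M$ is quasi-projective, and that $\tM$ is Bergman complete and carries a bounded strictly plurisubharmonic function. Let $N\to M$ be a proper algebraic immersion of a quasi-projective manifold. Let $\widetilde N\to N$ be a connected Galois covering such that $\widetilde N\to M$ lifts to $\tM$. Then $\widetilde N$ has a complete Bergman metric.
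\end{corollary}

\begin{proof}
Coverings of quasi-projective manifolds carry complete K\"ahler metrics, so $\widetilde N$ has a Bergman metric by Lemma \ref{bd}. Choose compactifications such that $N\to M$ extends to a morphism. By properness it sends boundary to boundary. A disc violating (i) for $\widetilde N$ would therefore give one for $\tM$.
\end{proof}

\section{Periods of $L^2$ holomorphic forms}

We return to the setting of \S1. Our aim is to show that $\cH$ is detected by cycles which lie over a compact part of $M$. For coverings which extend over a compact K\"ahler $X$, statements of this type belong to the $\ell^2$ Hodge theory of Dingoyan \cite{Di}. For coverings of open curves see Jean \cite{Je}. We give a direct proof which allows arbitrary monodromy.

We use three properties of the von Neumann dimension $\dg$ of Hilbert $\Gamma$-modules \cite{At,Lu}. A non-zero module has positive dimension. A bounded $\Gamma$-morphism into a module of strictly smaller dimension has a non-zero kernel. Finally, for a positive $\Gamma$-endomorphism of a module of finite dimension, the spectral subspace of the open interval $(0,s)$ has dimension tending to $0$ with $s$.

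For $0<s<1$ let $P_i^s$ be the spectral projection of $\Theta_i$ for the interval $(0,s)$. Let $\cH_s$ be the space of $u\in\cH$ such that, in every chart and for every $i\leqslant k$, the function $P_i^sG_u$ vanishes on $\{z_i=0\}$. For such $u$, on compact subsets of the chart,
\[
\|z^\Theta G_u\|\leqslant\|P_i^sG_u\|+|z_i|^s\|G_u\|\leqslant C|z_i|^s .
\]
As this holds for each $i$, we have
\begin{equation}\label{decay}
\|\hat u/\kappa\|\leqslant C\exp(-s\max_iy_i),\qquad u\in\cH_s.
\end{equation}

\begin{lemma}\label{codim}
The space $\cH_s$ is the kernel of a bounded $\Gamma$-morphism from $\cH$ to a Hilbert $\Gamma$-module whose dimension tends to $0$ as $s\to0$.
\end{lemma}

\begin{proof}
We adapt Siegel's argument with the Schwarz lemma \cite{Si2}. It is enough to treat the condition along one component $B_1$ of $B$, which we write as $\{z_1=0\}$ in all charts.

Consider two charts $U$, $U'$ containing a point $x\in B_1$. Near $x$, the two equations of each component of $B$ through $x$ differ by the exponential of a holomorphic function. The equations of the other components have holomorphic logarithms. The two flat trivializations differ by a constant unitary map, which intertwines the monodromies around the components through $x$. Hence $G_u=AG'_u$ near $x$, where $A$ is a holomorphic function with values in bounded operators, independent of $u$, and $\Theta_1A=A\Theta_1'$. It follows that
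\[
\|P_1^sG_u\|\leqslant C\|P_1'^{\,s}G'_u\|
\]
on each compact subset of $B_1\cap U\cap U'$, with $C$ independent of $u$ and $s$.

Choose finitely many charts centred on $B_1$ whose concentric polydiscs of radius $1/4$ cover $B_1$. Let $m(r)$ be the maximum of $\|P_1^sG_u\|$ over the traces on $B_1$ of the closed polydiscs of radius $r$ in these charts. Then $m(1/2)\leqslant C\,m(1/4)$, with $C$ independent of $u$ and $s$. Fix $l$ with $2^l>C$. If all the functions $P_1^sG_u|_{B_1}$ vanish to order $l$ at the centres, the Schwarz lemma gives $m(1/4)\leqslant2^{-l}m(1/2)$, so they vanish identically.

Thus the condition along $B_1$ amounts to the vanishing of a fixed finite number of Taylor coefficients. By Lemma \ref{ext}, each of them is a bounded $\Gamma$-morphism $\cH\to P_1^sV$. Since $\dg V=1$, we have $\dg P_1^sV\to0$.
\end{proof}

\begin{lemma}\label{exact}
If $u\in\cH_s$ and the class of $\hat u$ in $H^n(M,\cV)$ is zero, then $u=0$.
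\end{lemma}

\begin{proof}
Let $\widehat X$ be the real oriented blow-up of $X$ along $B$. It is a compact manifold with corners whose interior is $M$, and $\cV$ extends to a local system on it. We measure forms by their coefficients in the frame made of the $dz_i/z_i$ for $i\leqslant k$, the $dz_i$ for $i>k$, and their conjugates. Call a smooth $\cV$-valued form \emph{moderate} if, locally on $\widehat X$, the form and its differential are bounded by polynomials in $y_1,\dots,y_k$.

Smooth functions on $\widehat X$ have bounded differentials in this frame. So the moderate forms make up a complex of fine sheaves on $\widehat X$. Each point of $\widehat X$ has a basis of neighbourhoods which meet $M$ in sets that are convex in the coordinates $\log z_1,\dots,\log z_k,z_{k+1},\dots,z_n$. On such a set the usual homotopy operator of the Poincar\'e lemma preserves polynomial growth. Hence the moderate forms are a fine resolution of $\cV$ on $\widehat X$. The direct image of the complex of all smooth forms on $M$ is another one. So the inclusion of the first complex in the second induces an isomorphism in global cohomology.

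The form $\hat u$ is moderate and exact. Therefore $\hat u=d\xi$ with $\xi$ moderate. Using the hermitian product of $\cV$, form the scalar $(2n-1)$-form $\beta=\imath^{n^2}\xi\wedge\overline{\hat u}$. Then $d\beta=\|\hat u\|^2$. By \eqref{decay}, $\beta$ decreases exponentially in $\max y_i$.

Let $\rho=-\log|\sigma|$, where $\sigma$ is a section defining $B$, measured in a smooth metric. In a chart $\rho-\sum y_i$ is smooth, so $d\rho$ is bounded in our frame. Let $\chi$ be a smooth non-increasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Stokes' formula gives
\[
\int_M\chi(\rho-t)\,\|\hat u\|^2=-\int_M\chi'(\rho-t)\,d\rho\wedge\beta .
\]
In our frame the volume of $\{t\leqslant\rho\leqslant t+1\}$ grows at most polynomially in $t$. So the right side tends to $0$ as $t\to\infty$, and $u=0$.
\end{proof}

From now on, products of $\cV$-valued forms are taken with the flat bilinear pairing $(v,w)\mapsto\sum_{\tilde x}v(\tilde x)w(\tilde x)$. Their integrals over $M$ are thus the integrals over $\tM$ of the products of the corresponding scalar forms.

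\begin{proposition}\label{period}
If $\cH\neq0$, there exist $u\in\cH$ and a closed smooth $\cV$-valued $n$-form $a$ with compact support in $M$ such that $\int_M\hat u\wedge a\neq0$.
\end{proposition}

\begin{proof}
Choose a smoothly triangulated compact deformation retract of $M$. Let $(C^\bullet,d)$ be its simplicial cochain complex with coefficients in $\cV$. It computes $H^\bullet(M,\cV)$, and each $C^q$ is a Hilbert $\Gamma$-module of finite dimension. Integration over simplices is a bounded $\Gamma$-morphism $\Pi:\cH\to C^n$.

Suppose that $\Pi(\cH)$ lies in the closure of $dC^{n-1}$, which is $(\ker dd^*)^\perp$. Let $Q_s$ be the spectral projection of $dd^*$ on $C^n$ for the interval $(0,s)$. If $Q_s\Pi u=0$, then $\Pi u$ lies in the spectral subspace of $[s,\infty)$, and so in $dC^{n-1}$. Now $\dg\cH>0$, while $\dg Q_sC^n\to0$. By Lemma \ref{codim}, for small $s$ there is a non-zero $u\in\cH_s$ with $Q_s\Pi u=0$. This contradicts Lemma \ref{exact}.

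Hence some $\Pi u$ is not orthogonal to $\ker d^*$. In other words, $\hat u$ has a non-zero integral over some $n$-cycle with coefficients in $\cV$. Let $a$ represent the image of this cycle under Poincar\'e duality $H_n(M,\cV)\cong H^n_c(M,\cV)$.
\end{proof}

\section{Contractible coverings and the conjecture of Griffiths}

In this section $X$ is projective and $\tM$ is contractible. Thus $\Gamma=\pi_1(M)$, and $M$ is a $K(\Gamma,1)$ of finite dimension. In particular $\Gamma$ is torsion-free.

Suppose that the monodromy at infinity is not infinite, and let $h$ be a disc which shows this. If $h(0)$ lies on two components of $B$, blow up their intersection. This does not change $M$, and it lowers the order of contact of $h$ with the reduced boundary. After finitely many steps $h(0)$ lies on a single component $Z$. A small loop around $Z$ then has finite order in $\Gamma$, so it is trivial. We say that such a component has \emph{trivial monodromy}. By Theorem \ref{main}, Griffiths' conjecture is therefore equivalent to the absence of such components in all compactifications.

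Let $Z$ be a component with trivial monodromy, and let $B'$ be the union of the other components. Put
\[
M'=X\smallsetminus B',\qquad Y=Z\smallsetminus B'=M'\smallsetminus M .
\]
Then $\pi_1(M')=\Gamma$. The universal covering $\tM'$ of $M'$ is the union of $\tM$ and a smooth hypersurface $\tY$, which is a Galois covering of $Y$ with group $\Gamma$, possibly disconnected. The bundle $\cV$ extends to $M'$. Bounded holomorphic functions extend from $\tM$ to $\tM'$.

\begin{theorem}\label{contr}
Let $M$ be a quasi-projective manifold of dimension $n\geqslant2$ with contractible universal covering $\tM$. Let $f:\tM\to\C^N$ be a bounded holomorphic map which has rank $n$ at some point. Let $Z$ be a boundary component with trivial monodromy. Then $\tY$ carries no non-zero $L^2$ holomorphic $(n-1)$-form. In particular, the restriction of $f$ to $\tY$ has rank at most $n-2$ at every point.
\end{theorem}

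\begin{proof}
Give $M'$ a complete K\"ahler metric of Poincar\'e type which dominates a smooth metric of $X$ (see \cite{Zu}), and lift it to $\tM'$. It is also complete on $\tY$. So the last assertion follows from the first by Lemma \ref{bd}, applied to $|f|^2$ on the components of $\tY$.

Suppose that $\cH(\tY)\neq0$. We apply Proposition \ref{period} to $Y\subset Z$. It gives a square integrable holomorphic $\cV$-valued $(n-1)$-form $\eta$ on $Y$, and a closed compactly supported form $a$ on $Y$, with $\int_Y\eta\wedge a\neq0$.

\smallskip
\emph{Step 1. The class of $a$ extends to $M'$.} Since $M$ is a $K(\Gamma,1)$, there is a map $M'\to M$ inducing the identity of $\Gamma$. Its restriction to $M$ is homotopic to the identity. Hence $H_n(M,\cV)\to H_n(M',\cV)$ is injective. By Poincar\'e duality, so is the last arrow in the exact sequence
\[
H^{n-1}_c(M',\cV)\longrightarrow H^{n-1}_c(Y,\cV)\longrightarrow H^n_c(M,\cV)\longrightarrow H^n_c(M',\cV).
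\]
Thus the first arrow is onto. Choose a closed compactly supported form on $M'$ whose restriction represents the class of $a$, and let $b$ be its component of type $(0,n-1)$. Then $b$ has compact support in $M'$, and
\begin{equation}\label{b}
\db b=0,\qquad\int_Y\eta\wedge b\neq0 .
\end{equation}

\smallskip
\emph{Step 2. The form $b$ is a limit of $\db$-exact forms.} On a complete K\"ahler manifold, $L^2$ holomorphic forms are closed (see \cite{Gro}). We use this in a familiar way. Let $\alpha$ be an $L^2$ holomorphic $(n-1)$-form on $\tM'$. The forms $f_j\alpha$ are also $L^2$ and holomorphic, so $df_j\wedge\alpha=0$ for all $j$. Hence $\alpha$ vanishes on the open set where $f$ has rank $n$, and $\alpha=0$.

By conjugation, $\tM'$ has no non-zero $L^2$ harmonic $(0,n-1)$-form. Regard $b$ as an $L^2$ form on $\tM'$. By the Hodge decomposition and the density lemma of Andreotti and Vesentini \cite{AV}, there are smooth forms $v_l$ with compact support in $\tM'$ such that
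\begin{equation}\label{lim}
\db v_l\longrightarrow b\qquad\text{in }L^2(\tM').
\end{equation}

\smallskip
\emph{Step 3. A residue computation.} Cover $Z$ by finitely many charts $U_\nu$, $\nu\geqslant1$, centred on $Z$. Let $w_\nu$ be the coordinate which defines $Z$ in $U_\nu$. Pull $\eta$ back by the coordinate projection $U_\nu\to U_\nu\cap Z$, using parallel transport along the fibres. Call the result $\eta_\nu$, and put
\[
\Omega_\nu=\frac{dw_\nu}{w_\nu}\wedge\eta_\nu .
\]
Put also $U_0=X\smallsetminus Z$ and $\Omega_0=0$.

The differences $\Omega_\nu-\Omega_{\nu'}$ have no residue, so they are holomorphic on $M'\cap U_\nu\cap U_{\nu'}$. We claim that they are square integrable near every point of $U_\nu\cap U_{\nu'}$, including the points of $B'$. Away from $Z$ this holds because $\eta$ is $L^2$. Near a point of $Z$ it holds for $w_\nu(\Omega_\nu-\Omega_{\nu'})$, for the same reason. The claim then follows from the inequality
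\[
\int_{|w|<r}\|g(w)\|^2\leqslant\frac2{r^2}\int_{|w|<r}\|w\,g(w)\|^2 ,
\]
valid for holomorphic functions $g$ of one variable, as one sees from the Taylor series.

Let $(\chi_\nu)$ be a smooth partition of unity on $X$ subordinate to $(U_\nu)$, and put $\Omega=\sum\chi_\nu\Omega_\nu$. On $M\cap U_{\nu'}$ we have
\[
\db\Omega=\sum_\nu\db\chi_\nu\wedge(\Omega_\nu-\Omega_{\nu'}).
\]
So $\db\Omega|_M$ extends to a smooth $\db$-closed $(n,1)$-form $\xi$ on $M'$. The forms $\db\chi_\nu$ are bounded in our metric, and the $L^2$ norm of an $(n,0)$-form does not depend on the metric. Since $X$ is compact, $\xi$ is $L^2$. By \eqref{lim} and Stokes' formula on $\tM'$,
\[
\int_{M'}\xi\wedge b=\lim_l\int_{\tM'}\xi\wedge\db v_l=0 .
\]
On the other hand, $d(\Omega\wedge b)=\xi\wedge b$ on $M$. The form $\Omega$ has a simple pole along $Y$ with residue $\eta$, and $b$ has compact support in $M'$. The residue formula gives
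\[
\int_{M'}\xi\wedge b=\pm2\pi\imath\int_Y\eta\wedge b .
\]
This contradicts \eqref{b}.
\end{proof}

So far we have not used that the coordinate map of a domain is injective. On a surface, injectivity rules out the contracted divisors.

\begin{theorem}\label{two}
Let $D\subset\C^n$, $n\leqslant2$, be a contractible bounded domain. Let a group $\Gamma\subset\operatorname{Aut}D$ act freely and properly discontinuously, with quasi-projective quotient $M$. Then the Bergman metric of $D$ is complete and $M$ has finite Bergman volume. Moreover $D$ is a domain of holomorphy.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{dom}, only completeness has to be proved. For $n=1$ it follows from the Riemann mapping theorem. Let $n=2$, and suppose that the metric is incomplete. As explained above, we may assume that some component of $B$ has trivial monodromy.

Let $B_0$ be the union of all the components with trivial monodromy, and $B_1$ the union of the others. Then $\pi_1(X\smallsetminus B_1)=\Gamma$. The universal covering $D'$ of $X\smallsetminus B_1$ is the disjoint union of $D$ and a non-empty curve $C$. The inclusion $D\subset\C^2$ extends to a holomorphic map $f:D'\to\C^2$. A sequence of $D$ which tends to a point of $C$ has no limit point in $D$, so $f(C)\subset\partial D$. By Theorem \ref{contr}, $f$ is constant on each irreducible component of $C$, and hence on each connected component.

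Since $H_1(D)=H_2(D)=0$, the map $H_2(D')\to H_2(D',D)$ is an isomorphism. For an irreducible component $E$ of $C$, let $S_E\in H_2(D')$ be the class which corresponds to a small holomorphic disc transversal to $E$ at a smooth point of $C$. This class does not depend on the disc, and $\gamma S_E=S_{\gamma E}$ for $\gamma\in\Gamma$. We claim that the intersection numbers in $D'$ satisfy
\begin{equation}\label{neg}
S_E\cdot S_{E'}<0\qquad\text{whenever }f(E)=f(E').
\end{equation}
The case $E=E'$ is included.

To see this, let $q$ be the common image. Choose disjoint small closed holomorphic discs $A$ and $A'$, transversal to $E$ and $E'$, which meet $C$ only at their centres. Represent the two classes by cycles $\sigma=A+c$ and $\sigma'=A'+c'$, where $c$ and $c'$ are chains in $D$ in general position. These cycles meet only in $D$, where $f$ is the identity. So $f(\sigma)$ and $f(\sigma')$ meet at the same points with the same signs, and in addition at $q$. Near $q$ they coincide with the holomorphic curves $f(A)$ and $f(A')$. These have only the point $q$ in common, so their local intersection number $m$ is positive. The intersection number of two compact cycles in $\C^2$ is zero. Hence $S_E\cdot S_{E'}+m=0$, which proves \eqref{neg}.

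Let $C_0$ be a connected component of $C$, and take $E\subset C_0$. If $\gamma C_0=C_0$, then $S_E\cdot\gamma S_E\neq0$ by \eqref{neg}. So the compact support of $\sigma$ meets its translate by $\gamma$. The stabilizer of $C_0$ is therefore finite, and hence trivial. It follows that $C_0$ is mapped isomorphically onto a connected component $Z_0$ of $B_0\smallsetminus B_1$. In particular every loop in $Z_0$ is trivial in $\Gamma$.

The closure of $Z_0$ does not meet $B_1$. Otherwise a small loop in $Z_0$ around an intersection point would be a small loop around a component of $B_1$, and such loops are non-trivial in $\Gamma$. Thus $Z_0$ and $C_0$ are compact, and $H^0_c(C)\neq0$. But we have an exact sequence
\[
H^0_c(D')\longrightarrow H^0_c(C)\longrightarrow H^1_c(D).
\]
The first group vanishes, because $D'$ is connected and, as $f$ is not constant, non-compact. The last group is isomorphic to $H_3(D)=0$. This is a contradiction.
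\end{proof}

\section{Further remarks}

\begin{remark}
Some hypothesis on a domain is needed for completeness. Recall that deleting a proper analytic subset changes neither $\cH$ nor the Bergman metric.

(a) Let $\Gamma$ be a torsion-free cocompact lattice in the automorphism group of the ball in $\C^n$, and let $D$ be the complement of an orbit. Then $D$ is $(2n-2)$-connected and has a quasi-projective quotient, but it is not Bergman complete. So in Theorem \ref{two} one cannot replace ``contractible'' by ``$2$-connected''.

(b) Let $\Sigma=\Delta/\Lambda$ be a compact curve of genus at least two. Let $M$ be the complement of the diagonal in $\Sigma\times\Sigma$, and let $D\subset\Delta^2$ be its preimage. Then $D$ is a domain of holomorphy. The diagonal has negative self-intersection, so $M$ can be compactified by one point. Again $D$ is not Bergman complete.

(c) The action has been assumed free throughout. Without some restriction the volume may be infinite. For example, $\C$ is the quotient of $\Delta$ by a Fuchsian group with branching of order two over every integer, and this quotient has infinite hyperbolic area.
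\end{remark}

\begin{remark}
In \cite[\S5]{TCM} the Bergman metric of a bounded domain of holomorphy is taken to be complete, with a reference to Bremermann. His theorem is the opposite implication, and example (b) shows that completeness can fail even for a pseudoconcave quotient. Theorem \ref{main} identifies the missing hypothesis. If the monodromy at infinity is infinite, then \cite[Theorem 2.1]{TCM} applies to the complete K\"ahler manifold $(M,\omega)$ and to the canonical bundle with the metric $K^{-1}$. It yields the $L^2$ Riemann--Roch inequality
\[
\liminf_{m\to\infty}\ m^{-n}\dg H^{n,0}_{(2)}\big(\tM,K_{\tM}^{\otimes m}\big)\ \geqslant\ \frac1{n!}\int_M\Big(\frac\omega{2\pi}\Big)^n .
\]
\end{remark}

\begin{remark}
Let us say exactly what remains of Griffiths' conjecture. Let $D\subset\C^n$, $n\geqslant3$, be a contractible bounded domain covering a quasi-projective manifold. The volume is finite by Theorem \ref{main}. If $D$ were not Bergman complete, some compactification would have a boundary component with trivial monodromy. By Theorem \ref{contr}, the coordinate map would have rank at most $n-2$ on every divisor lying over such a component. So the divisor could not appear in $\C^n$ as a deleted hypersurface, as it does in example (b). It would be contracted, in the way the map $(z,w)\mapsto(zw,w)$ contracts a disc to the vertex of the Hartogs triangle. The proof of Theorem \ref{two} excludes this by intersecting two $2$-cycles, and that argument is special to dimension two.
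\end{remark}

\end{document}
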